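\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[An explicit compact operator far from the norm-attaining ones]{An explicit compact operator far from\\ the norm-attaining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mart\'{\i}n's theorem that a compact operator between Banach spaces need not be a limit of norm-attaining operators. The example is a diagonal operator from a subspace of $c_0$ into a subspace of $\ell_p$, built from tensor powers of rotated bases of the plane. Neither Enflo's theorem nor any other result on the approximation property is used in the proof.
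\end{abstract}

\maketitle

\section{Introduction}

By the Bishop--Phelps theorem \cite{BP}, every continuous linear functional on a Banach space is a limit of norm-attaining functionals. J.~Lindenstrauss \cite{Lin} found in 1963 that the corresponding statement for operators is false. Here an operator $S$ \emph{attains its norm} if $\|Sx\|=\|S\|$ for some unit vector $x$. The case of compact operators, raised by J.~Diestel and J.~Uhl \cite{DU} and by J.~Johnson and J.~Wolfe \cite{JW}, was settled in 2013, also negatively, by M.~Mart\'{\i}n \cite{Mar}.

Mart\'{\i}n's proof, which is also presented in the survey \cite{Mar2}, is the only one we know of. It starts from a subspace of $c_0$ without the approximation property. Grothendieck's theorems then supply a compact operator which is not a limit of finite-rank operators, the range is renormed to be strictly convex, and an easy geometric lemma ends the argument. The difficulty thus lies in P.~Enflo's solution of the approximation problem \cite{Enf}. Its standard proofs are that of A.~M.~Davie \cite{Dav}, who chooses characters of finite groups and signs by probabilistic estimates (see also \cite[\S2]{CGJ}), and that of A.~Szankowski \cite{Sza}, who uses a combinatorial lemma on partitions.

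Our purpose is to prove Mart\'{\i}n's theorem from scratch. We keep the geometric lemma, with its short proof. We also borrow Enflo's method of comparing consecutive normalized traces, in Davie's arrangement, where blocks of dimensions $2^n$ and $2^{n+1}$ are linked by $3\cdot2^n$ coordinates. The new ingredient, to the best of our knowledge, is the explicit choice of coordinates in \eqref{eq:vectors}. With it, the one estimate required follows from the familiar fact that inner products of elementary tensors multiply. No probabilistic or combinatorial lemma is needed, and since the operator and its range are written down directly, Grothendieck's theorems and the renorming are not needed either. We then adapt the example to recover the variants in \cite{Mar} in which the domain has a Schauder basis or is equal to the range.

We close this section by fixing notation. The scalar field $\K$ may be real or complex. The bounded operators from $X$ to $Y$ form the space $L(X,Y)$, and those attaining their norm form the set $NA(X,Y)$. A space is \emph{strictly convex} if $\|y\pm z\|\leq\|y\|$ forces $z=0$. This holds in $\ell_p$ and its subspaces when $1<p<\infty$.

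\section{The results}

Here is the theorem, in the form in which we shall prove it.

\begin{theorem}\label{thm:main}
There are Banach spaces $X$, $Y$ and a compact operator $T\colon X\to Y$ which is not in the closure of $NA(X,Y)$. One can take for $X$ a subspace of $c_0$, for $Y$ a subspace of some $\ell_p$ with $1<p<\infty$, and for $T$ the restriction of a diagonal operator.
\end{theorem}

We shall construct a bounded sequence of normalized traces on $L(X,Y)$ which equal $1$ at $T$ and are eventually $0$ at each norm-attaining operator. The second property comes from the following observation of Lindenstrauss \cite[Proposition~4]{Lin}, as adapted to subspaces in \cite[Lemma~2]{Mar}.

\begin{lemma}\label{lem:flat}
Let $X$ be a closed subspace of $c_0(I)$, let $Y$ be strictly convex, and let $S\in NA(X,Y)$. There is a finite set $F\subseteq I$ such that $Sz=0$ for all $z\in X$ vanishing on $F$.
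\end{lemma}

\begin{proof}
Let $S$ attain its norm at $x_0$ and put $F=\{i:|x_0(i)|>1/2\}$. If $z$ vanishes on $F$ and $\|z\|\leq1/2$, then $\|x_0\pm z\|\leq1$. Hence $\|Sx_0\pm Sz\|\leq\|Sx_0\|$, and $Sz=0$.
\end{proof}

The other ingredient is linear algebra. Let $H_n=(\K^2)^{\otimes n}$, so that $H_0=\K$ and $H_{n+1}=H_n\otimes\K^2$, and let $V=\bigoplus_{n\geq0}H_n$ be the algebraic direct sum. We give $V$ its standard \emph{bilinear} form: distinct $H_n$ are orthogonal, and
\[
\langle a_1\otimes\dots\otimes a_n,\;b_1\otimes\dots\otimes b_n\rangle=\langle a_1,b_1\rangle\cdots\langle a_n,b_n\rangle .
\]
All orthonormal bases below consist of real vectors. The normalized trace on $H_n$ of a bilinear form $\Phi$ on $V$ is
\[
\tau_n(\Phi)=2^{-n}\sum_{u\in B}\Phi(u,u),
\]
which is the same for every orthonormal basis $B$ of $H_n$.

For $j=0,1,2,\dots$, let $w_j=\bigl(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3}\bigr)$, and let $E_j$ be the standard basis $\{e_1,e_2\}$ of the plane rotated through the angle $j\pi/12$. Summing over any three consecutive values of $j$ gives
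\begin{equation}\label{eq:triangle}
\sum_j w_j=0,\qquad \sum_j w_j\otimes w_j=\tfrac32\,(e_1\otimes e_1+e_2\otimes e_2).
\end{equation}
Sine and cosine are both at most $q:=\cos(\pi/12)<1$ on $[\pi/12,5\pi/12]$, so
\begin{equation}\label{eq:angle}
|\langle a,b\rangle|\leq q\qquad(a\in E_j,\ b\in E_k,\ 1\leq|j-k|\leq5).
\end{equation}
The $n$-fold tensor products of vectors of $E_j$ form an orthonormal basis $E_j^{\otimes n}$ of $H_n$ (for $n=0$ it is $\{1\}$). Put
\[
I_n=\bigl\{(j,u):3n\leq j\leq3n+2,\ u\in E_j^{\otimes n}\bigr\},\qquad I=\bigcup_{n\geq0}I_n,
\]
so that $|I_n|=3\cdot2^n$. For $i=(j,u)\in I_n$ define two vectors of $H_n\oplus H_{n+1}$ by
\begin{equation}\label{eq:vectors}
f_i=u+u\otimes w_j,\qquad v_i=u-u\otimes w_j .
\end{equation}

\begin{lemma}\label{lem:vectors}
Each of the families $(f_i)_{i\in I}$ and $(v_i)_{i\in I}$ spans $V$. Moreover, for all $n\geq0$:
\begin{enumerate}
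\item[(a)] $|\langle v_i,f_{i'}\rangle|\leq2q^n$ whenever $i\in I_n$ and $i'\in I$;
\item[(b)] $\displaystyle\tau_n(\Phi)-\tau_{n+1}(\Phi)=\frac1{|I_n|}\sum_{i\in I_n}\Phi(v_i,f_i)$ for every bilinear form $\Phi$ on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in H_n$, the span of the $f_i$ contains the three vectors $x+x\otimes w_j$, whose sum is $3x$. The same argument applies to the $v_i$.

(a) Let $i=(j,u)\in I_n$ and $i'=(k,u')\in I_m$. Then
\[
\langle v_i,f_{i'}\rangle=
\begin{cases}
\langle u,\,u'\otimes w_k\rangle&\text{if }m=n-1,\\
\langle u,u'\rangle\,\bigl(1-\langle w_j,w_k\rangle\bigr)&\text{if }m=n,\\
-\langle u\otimes w_j,\,u'\rangle&\text{if }m=n+1,
\end{cases}
\]
and the product is zero for all other $m$. It is also zero if $k=j$, as $w_j$ is a unit vector. In the remaining cases $1\leq|j-k|\leq5$. Applying \eqref{eq:angle} factor by factor bounds the three expressions in modulus by $q^{n-1}$, $2q^n$ and $q^n$, respectively, and $q^{n-1}\leq2q^n$.

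(b) For fixed $j$, the sum of $\Phi(u-u\otimes w_j,u+u\otimes w_j)$ over $u\in E_j^{\otimes n}$ is the trace of a bilinear form on $H_n$. We may therefore compute it in one orthonormal basis $B$, the same for the three values of $j$. For each $u\in B$, \eqref{eq:triangle} gives
\[
\sum_{j=3n}^{3n+2}\Phi(u-u\otimes w_j,\;u+u\otimes w_j)=3\,\Phi(u,u)-\frac32\sum_{s=1}^2\Phi(u\otimes e_s,u\otimes e_s).
\]
The vectors $u\otimes e_s$ form an orthonormal basis of $H_{n+1}$. Sum over $u\in B$ and divide by $3\cdot2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\in(q,1)$, and then $p\in(1,\infty)$ with $2r^p<1$ (for instance, $r=0.98$ and $p=40$). Let $X$ and $Y$ be the completions of $V$ under
\[
\|x\|_X=\max_{i\in I}|\langle x,f_i\rangle|,\qquad
\|x\|_Y=\Bigl(\sum_{n\geq0}\sum_{i\in I_n}|r^n\langle x,f_i\rangle|^p\Bigr)^{1/p}.
\]
These are norms, since the $f_i$ span $V$ and the coordinates $\langle x,f_i\rangle$ of a vector $x\in H_n$ vanish outside $I_{n-1}\cup I_n$ (where $I_{-1}=\emptyset$). They identify $X$ and $Y$ with closed subspaces of $c_0(I)$ and $\ell_p(I)$. The diagonal operator $c_0(I)\to\ell_p(I)$ with entries $r^n$ on $I_n$ is the norm limit of its finite truncations, because $\sum_n3\cdot2^nr^{np}<\infty$. It restricts to a compact operator $T\colon X\to Y$ which is the identity on $V$.

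For $y\in V$ we have
\begin{equation}\label{eq:coordinate}
|\langle y,f_i\rangle|\leq r^{-n}\|y\|_Y\qquad(i\in I_n).
\end{equation}
As the $f_i$ span $V$, the pairing extends by continuity in its first variable to $Y\times V$, and \eqref{eq:coordinate} holds for all $y\in Y$. For $S\in L(X,Y)$, let $\tau_n(S)$ be the normalized trace on $H_n$ of the form $(x,h)\mapsto\langle Sx,h\rangle$. It is linear in $S$, and $\tau_n(T)=1$ for all $n$.

Lemma~\ref{lem:vectors}(a) says that $\|v_i\|_X\leq2q^n$ for $i\in I_n$. Together with \eqref{eq:coordinate}, this yields
\begin{equation}\label{eq:small}
|\langle Sv_i,f_{i'}\rangle|\leq2(q/r)^n\|S\|\qquad(i,i'\in I_n).
\end{equation}
Hence $|\tau_n(S)-\tau_{n+1}(S)|\leq2(q/r)^n\|S\|$ by Lemma~\ref{lem:vectors}(b). Also $|\tau_0(S)|=|\langle S1,1\rangle|\leq2\|S\|$ by \eqref{eq:small}, since $1\in H_0$ is the average over $I_0$ both of the $v_i$ and of the $f_i$. Adding up,
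\begin{equation}\label{eq:bounded}
|\tau_n(S)|\leq C\|S\|\quad\text{for all }n,\qquad\text{where }C=2+\frac{2}{1-q/r}.
\end{equation}

Now let $S\in NA(X,Y)$. For large $n$, the set $I_{n-1}\cup I_n$ misses the finite set of Lemma~\ref{lem:flat}, so $S$ vanishes on $H_n$. For such $n$,
\begin{equation}\label{eq:far}
1=\tau_n(T-S)\leq C\|T-S\|.
\end{equation}
Thus the distance from $T$ to $NA(X,Y)$ is at least $1/C$.
\end{proof}

The theorem is now proved, and we turn to its variants, keeping the notation above. The first is \cite[Corollary~4]{Mar}, which was deduced there from an example of W.~Johnson and G.~Schechtman \cite[Corollary~JS]{JO}. We use instead the classical space of coefficients of convergent series, normed by the tails.

\begin{proposition}
There are a closed subspace $W$ of $c_0$ with a Schauder basis and a compact operator from $W$ to $Y$ outside the closure of $NA(W,Y)$.
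\end{proposition}

\begin{proof}
List the vectors $v_i$ in a sequence $(x_k)_{k\geq1}$, each of them infinitely often. Let $W$ consist of the scalar sequences $a$ for which $\sum a_kx_k$ converges in $X$, with
\[
\|a\|=\max_m\|Q_ma\|_X,\qquad Q_ma=\sum_{k\geq m}a_kx_k .
\]
The map $a\mapsto(Q_ma)_m$ identifies $W$ with $\{(t_m)\in c_0(X):t_m-t_{m+1}\in\K x_m\text{ for all }m\}$, a closed subspace of $c_0(\N\times I)$. The unit vectors $d_k$ satisfy $\|d_k\|=\|x_k\|_X$. They form a Schauder basis, since each $a_k$ depends continuously on $a$ and $\|a-\sum_{k<N}a_kd_k\|=\max_{m\geq N}\|Q_ma\|_X\to0$. The operator $TQ_1$ is compact.

Let $S\in NA(W,Y)$ and $\delta=\|TQ_1-S\|$. By Lemma~\ref{lem:flat}, there is $M$ such that $Sa=0$ whenever $Q_1a,\dots,Q_Ma$ all vanish on $I_0\cup\dots\cup I_M$. On $W_0=\operatorname{span}\{d_k:k\geq M\}$ we have $Q_1=\dots=Q_M$, and $Q_1(W_0)=V$. Hence $S=RQ_1$ on $W_0$ for a linear map $R\colon V\to Y$ which vanishes on $H_n$ for $n\geq M+2$. Given $i$, choose $k\geq M$ with $x_k=v_i$. Then
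\[
\|(T-R)v_i\|_Y=\|(TQ_1-S)d_k\|_Y\leq\delta\|v_i\|_X .
\]
The traces $\tau_n$ make sense for every linear map $V\to Y$, and the proof of \eqref{eq:bounded} used the operator norm only at the vectors $v_i$. So $1=\tau_n(T-R)\leq C\delta$ for large $n$.
\end{proof}

For an endomorphism we use the same direct sum as \cite[Theorem~8]{Mar}.

\begin{proposition}
On $Z=X\oplus_\infty Y$, the compact operator $U(x,y)=(0,Tx)$ is not in the closure of $NA(Z,Z)$.
\end{proposition}

\begin{proof}
Suppose that $S=(S_1,S_2)$ attains its norm at $(x_0,y_0)$ and that $\|U-S\|<\|T\|/2$. Then $\|S_1\|<\|T\|/2<\|S\|$, so $S_2\colon Z\to Y$ attains its norm at $(x_0,y_0)$ too. The proof of Lemma~\ref{lem:flat}, applied to the points $(x_0\pm z,y_0)$, shows that $S_2(\cdot,0)$ vanishes on $H_n$ for large $n$. As in \eqref{eq:far}, $\|U-S\|\geq\|T-S_2(\cdot,0)\|\geq1/C$.
\end{proof}

We end with two comments on the approximation property. First, Mart\'{\i}n also shows that every strictly convex space $G$ without this property is the range space of a counterexample \cite[Proposition~6]{Mar}. That statement does not rest on Enflo's theorem, and we leave its proof as it is. By a theorem of Grothendieck \cite[Theorem~18.3.2]{Jar}, some compact operator from a closed subspace of $c_0$ into $G$ is not a limit of finite-rank operators, whereas norm-attaining operators between these spaces have finite rank by Lemma~\ref{lem:flat}.

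Second, Enflo's theorem is a by-product of our proof. Each functional on $X$ extends to an element of $\ell_1(I)$, so each finite-rank operator from $X$ to $Y$ is a limit of operators that vanish on $H_n$ for large $n$. By \eqref{eq:far}, the compact operator $T$ is not a limit of finite-rank operators, and therefore $Y$ fails the approximation property. An example without such a by-product would give a finite-rank operator outside the closure of the norm-attaining ones. As far as we know, no such operator has been found; see \cite[Question~9]{Mar} and the introduction of \cite{KLMR}.

\end{document}
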